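\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}

\title[Finitely many spherical orbifolds with $n$ sections]{Finitely many spherical orbifolds with $\boldsymbol n$~sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
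For fixed $n$, only finitely many spherical varieties with at most quotient singularities are embedded in $\P^n$ by a complete linear series. The acting group is not fixed in advance. For toric varieties this is a theorem of Bogart et al. The proof rests on a finiteness result for rational polytopes, whose edges need not contain any lattice point. The statement fails for locally factorial spherical varieties, for smooth log Fano threefolds, and for smooth varieties with a dense orbit of a solvable group.
\end{abstract}

\maketitle

\section{Introduction}

Oda asked whether every ample line bundle on a smooth projective toric variety is normally generated. A positive answer would leave room for only finitely many smooth linearly normal toric varieties in each $\P^n$. Bogart, Haase, Hering, Lorenz, Nill, Paffenholz, Rote, Santos and Schenck~\cite{BHH} proved this consequence unconditionally. We do not answer Oda's question. We prove that the consequence holds for spherical varieties of arbitrary reductive groups, and that it fails in three neighboring classes.

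The results are stated first for varieties and then for polytopes. Section~\ref{sec:prelim} connects the two languages, Section~\ref{sec:theorems} contains the finiteness proofs, and Section~\ref{sec:examples} contains the infinite families. We work over~$\C$.

\subsection{Introduction (for algebraic geometers)}

A normal variety is \emph{spherical} if some connected reductive group acts on it so that a Borel subgroup has a dense orbit. Examples are toric varieties, flag varieties, and normal equivariant compactifications of reductive groups and of symmetric spaces.

\begin{theorem}\label{thm:main}
Let $n$ be a nonnegative integer. Up to projective equivalence, only finitely many spherical varieties with at most quotient singularities are embedded in $\P^n$ by a complete linear series.
\end{theorem}

A toric variety has quotient singularities if and only if it is $\Q$-factorial, so this contains \cite[Theorem~1]{BHH}. For smooth varieties the line bundle only has to be ample.

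\begin{theorem}\label{thm:smooth}
Up to isomorphism, there are only finitely many pairs $(X,\L)$ where $X$ is a smooth projective spherical variety and $\L$ is an ample line bundle with $h^0(X,\L)\le n$.
\end{theorem}

The toric theorem suggests three other generalizations: to $\Q$-factorial spherical varieties, to log Fano varieties, and to orbit closures. All three are false.

\begin{theorem}\label{thm:sharp}
Each of the following classes contains varieties of arbitrarily large degree that are embedded by a complete linear series:
\begin{enumerate}
\item locally factorial spherical varieties in $\P^{15}$;
\item smooth log Fano threefolds in $\P^7$;
\item smooth varieties in $\P^{29}$ on which a connected solvable linear algebraic group has a dense orbit.
\end{enumerate}
\end{theorem}

\subsection{Introduction (for polyhedral geometers)}

A polarized spherical variety has a \emph{moment polytope} $P$. Its lattice points index the irreducible summands of the space of sections. If the group is the product of a semisimple group $G'$ and a torus, then $P$ has a linear projection $\pi$ to the weight space of $G'$. For toric varieties $\pi$ is constant. Our most general statement counts only lattice points on edges.

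\begin{theorem}\label{thm:edges}
Fix positive integers $d,n,\gamma$, a simply connected semisimple group $G'$, and a bounded subset $\Omega$ of its weight space. Up to isomorphism, there are only finitely many polarized $d$-dimensional varieties that are spherical under the product of $G'$ with some torus, have at most quotient singularities of order $\le\gamma$, and have a moment polytope $P$ with $\pi(P)\subseteq\Omega$ and at most $n$ lattice points on its edges.
\end{theorem}

The new difficulty is that the vertices of $P$ need not be lattice points, even for smooth varieties. Counting lattice points then gives no direct control of the edge lengths.

\begin{example}\label{ex:prism}
For $m\ge1$ consider the prism
\[
P_m=\{(a,b,c)\in\R^3_{\ge0}\mid a+2b\le1,\ c\le 1+mb\}.
\]
It has four lattice points, its vertices are half-integral, and its tangent cones fall into two equivalence classes that do not depend on $m$. Yet it has an edge of length $1+m/2$. These prisms are the moment polytopes of the varieties in Theorem~\ref{thm:sharp}(1).
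\end{example}

Theorem~\ref{thm:polytopes} gives a condition at the vertices that rules this out. It forces a long edge without lattice points to have a long parallel edge across some two-dimensional face. A maximum principle then leads to a long edge that does contain lattice points. We verify the condition using the scalar multiplication on orbifold charts.

\subsection{Related Results}

We use two earlier finiteness theorems. The first is the most general polyhedral result of \cite[\S3.3]{BHH}. It is stated there for normal cones and $r\ge2$, and is trivial for $r\le1$.

\begin{theorem}\label{thm:BHH}
Fix $n$ and a finite family of $r$-dimensional lattice cones. Up to integral equivalence, only finitely many lattice $r$-polytopes have at most $n$ lattice points on their edges and all tangent cones equivalent to members of the family.
\end{theorem}

The second is due to Alexeev and Brion \cite[\S3]{AB05}. An affine variety with a group action is \emph{multiplicity-free} if each irreducible module occurs at most once in its coordinate ring.

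\begin{theorem}\label{thm:AB}
Let $W$ be a finite-dimensional module for a connected reductive group $G$. Up to the centralizer of $G$ in $\GL(W)$, there are only finitely many multiplicity-free irreducible closed $G$-subvarieties of $W$.
\end{theorem}

Here both the group and the module are fixed. A torus has infinitely many modules of each dimension, so Theorem~\ref{thm:AB} does not give Theorem~\ref{thm:main} even for toric varieties. Alexeev and Brion also proved boundedness of spherical Fano varieties \cite{AB04}. That result concerns the anticanonical polarization, whereas our varieties need not be Fano.

The description of the tangent cones of $P$ by affine slices goes back to Brion \cite{Bri87} and Sjamaar \cite{Sja98}. In the smooth case these slices were classified by Knop and Van Steirteghem \cite{KVS06}. Their rigidity, proved by Losev \cite{Los09} and used by Knop \cite{Kno11}, suggested Proposition~\ref{prop:local}(3) below. Our proofs use neither the classification nor the rigidity theorem.

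The examples for Theorem~\ref{thm:sharp} are modelled on a very ample non-normal polytope of Bruns \cite{Bru11} and the family derived from it in \cite[\S3.2]{BHH}.

\section{Polarized spherical varieties and moment polytopes}\label{sec:prelim}

Our general reference for this section is \cite{Tim11}.

\subsection{Rational Polytopes}

Let $P\subset\R^r$ be a full-dimensional polytope with rational vertices. The \emph{tangent cone} $T_wP$ at a vertex $w$ is the cone spanned by $P-w$. The primitive lattice vectors on its extremal rays are the \emph{edge vectors} at $w$. If $e$ is an edge vector, then the edge $E=[w,w+\ell e]$ has \emph{length} $\ell(E)=\ell$. The \emph{Hilbert basis} of $T_wP$ is the minimal generating set of the monoid $T_wP\cap\Z^r$. It contains the edge vectors. Equivalence of cones or polytopes always means equivalence under an affine automorphism of $\Z^r$.

\subsection{Line bundles and moment polytopes}

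Let $X$ be a projective spherical $G$-variety of dimension $d\ge1$, and let $\L$ be an ample line bundle. After passing to a finite cover, $G=G'\times Z$ with $G'$ semisimple and simply connected and $Z$ a torus. Then $\L$ has a $G$-linearization, which we fix. Choose a maximal torus $T=T'\times Z$ and a Borel subgroup $B=TU$ with unipotent radical $U$. Let $\pi$ be the restriction of weights from $T$ to $T'$, and let $\height$ be the sum of the positive coroots. The linear form $\height$ is integral on weights, factors through $\pi$, and equals $2$ on each simple root.

Write $R_j=H^0(X,\L^j)$ and $R=\bigoplus_{j\ge0}R_j$. Let $\Lambda$ be the lattice of weights of $B$-eigenvectors in $\C(X)$. Such an eigenvector is determined by its weight up to a scalar, and the rank $r$ of $\Lambda$ is at most $d$. We need two facts due to Brion \cite{Bri89,Bri90}; see also \cite[\S17, \S31]{Tim11}.
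\begin{itemize}
\item The bundle $\L$ is globally generated, and $H^i(X,\L^j)=0$ for all $i>0$ and $j\ge0$.
\item Let $\lambda_0$ be a highest weight of $R_1$. There is an $r$-dimensional rational polytope $P\subset\lambda_0+\Lambda_\R$ such that $R_j$ is the multiplicity-free module with highest weights $jP\cap(j\lambda_0+\Lambda)$, for every $j\ge0$.
\end{itemize}
This $P$ is the moment polytope. Its \emph{lattice points} are its points in $\lambda_0+\Lambda$, and we identify $\lambda_0+\Lambda$ with $\Z^r$.

By the first fact and Castelnuovo--Mumford regularity \cite[Theorem~1.8.5]{Laz04}, we have $R_jR_1=R_{j+1}$ for $j\ge d$. Hence $\L^d$ is very ample and normally generated.

We say that $(X,\L)$ has \emph{type} $(d,G',\Omega)$ if $\dim X=d$ and $\pi(P)$ lies in the bounded set $\Omega$. The type places no condition on $Z$.

\begin{lemma}\label{lem:types}
For each $n$ there is a finite list of types such that every polarized spherical variety with $h^0(X,\L)\le n$ has a type in the list, for a suitable choice of $G$.
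\end{lemma}

\begin{proof}
Discard the simple factors of $G'$ that act trivially on $X$. The morphism $X\to\P(R_1^*)$ is finite. So $d<n$, and $G'$ acts on $R_1$ with finite kernel. This leaves finitely many possibilities for $G'$ and for the $G'$-module $R_1$. Since $R$ is a finite module over $\Sym R_1$, the set $\pi(P)$ lies in the convex hull of the $T'$-weights of $R_1$.
\end{proof}

\begin{lemma}\label{lem:sections}
For a fixed type and a fixed $c$, there are only finitely many isomorphism classes of pairs $(X,\L)$ with $h^0(X,\L^d)\le c$.
\end{lemma}

\begin{proof}
The Hilbert polynomial of $\L$ is determined by the numbers $h^0(X,\L^j)\le c$ for $0\le j\le d$. So $X$ has bounded degree in $\P(W)$, where $W=R_d^*$. Decompose $W=W_1\oplus\dots\oplus W_p$ into irreducible $G$-modules. There are finitely many possibilities for this list of $G'$-modules, and we fix one.

The torus $(\C^*)^p$ scales the summands, and it acts on the Chow forms of bounded degree. A torus acting linearly on a projective space has only finitely many stabilizers. So there are finitely many possibilities for the identity component $\hat Z$ of the stabilizer of $X$. The torus $\hat Z$ contains the scalars and the image of $Z$. Hence the cone over $X$ is a multiplicity-free subvariety of the $G'\times\hat Z$-module $W$. By Theorem~\ref{thm:AB} there are finitely many pairs $(X,\L^d)$. Finally, a line bundle on $X$ has only finitely many $d$-th roots.
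\end{proof}

\subsection{Singularities and slices}\label{sec:slices}

Let $w$ be a vertex of $P$. Choose a multiple $m$ of $d$ and a highest weight vector $s\in R_m$ of weight $mw$. The stabilizer of the line $\C s$ is a parabolic subgroup $Q=M\ltimes Q_u$ with Levi subgroup $M\supseteq T$. The roots of $M$ are those orthogonal to $w$, so $Q$ and $M$ depend only on $\pi(w)$. Put $M'=[M,M]$, and let $\height_M$ be the sum of the positive coroots of $M$.

The open set $X_s=\{s\ne0\}$ is affine. By the local structure theorem \cite{BLV86}, \cite[\S4.2]{Tim11}, it contains a closed $M$-stable subvariety $S$ such that the action map $Q_u\times S\to X_s$ is an isomorphism. We call $S$ the \emph{slice} at $w$. We have
\begin{equation}\label{eq:slice}
\C(S)=\C(X)^{Q_u},\qquad \C[S]^{U\cap M}=\C[X_s]^U\cong\C[T_wP\cap\Lambda].
\end{equation}
In particular $\C[S]^M=\C$, so $S$ has a unique closed orbit $Mx$. The stabilizer $H=M_x$ is reductive. By Luna's slice theorem \cite{Lun73}, $S\cong M\times^HY$ for an affine $H$-variety $Y$ whose only closed orbit is the point $x$.

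The cone $T_wP$ contains no line, so every invertible $B$-eigenfunction on $X_s$ is constant. Therefore the torus $M/M'H$ is trivial. With $H'=H\cap M'$ we get
\begin{equation}\label{eq:luna}
Mx=M'x,\qquad S\cong M'\times^{H'}Y.
\end{equation}

Now suppose that $X$ has at most \emph{quotient singularities}. This means that the analytic germ at any point $p$ is isomorphic to $(\C^d/\Gamma_p,0)$ for a finite linear group $\Gamma_p$ without pseudo-reflections. The group $\Gamma_p$ is the local fundamental group of the smooth locus \cite{Pri67}. We call $|\Gamma_p|$ the \emph{order} of the singularity, and put $\mult(X)=\max_p|\Gamma_p|$.

\begin{lemma}\label{lem:cone}
Let $\Gamma=\Gamma_x$. There is a faithful $\Gamma$-module $N$ without pseudo-reflections such that $Y\cong N/\Gamma$, and $H$ acts through a homomorphism to $A=N_{\GL(N)}(\Gamma)/\Gamma$.
\end{lemma}

\begin{proof}
Near $x$, the variety $X$ is analytically the product of $Y$ with a smooth factor. The normal cover defined by the local fundamental group of the smooth locus is then a product as well. So the corresponding cover of $(Y,x)$ is a smooth germ $(N,0)$ with deck group $\Gamma$, and it is unramified in codimension one.

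Let $K$ be a maximal compact subgroup of $H$. The lifts of its elements to $(N,0)$ form an extension of $K$ by $\Gamma$. By Cartan's lemma this compact group acts linearly in suitable coordinates. We obtain a homomorphism $K\to A$, which extends to $H$, and a $K$-equivariant isomorphism $\hat\OO_{Y,x}\cong\C[[N]]^\Gamma$.

Since $\C[Y]^H=\C$, the isotypic components of $\C[Y]$ are finite-dimensional. They are therefore also the isotypic components of $\hat\OO_{Y,x}$. On the other side, a finite-dimensional isotypic component of $\C[[N]]^\Gamma$ involves only finitely many degrees. Taking the sum of all isotypic components gives $\C[Y]\cong\C[N]^\Gamma$.
\end{proof}

Scalar multiplication on $N$ thus defines an action of $\C^*$ on $S$ that commutes with $M$. It grades $\C[S]$ by nonnegative integers, with $\C[M/H]$ in degree zero. A $(B\cap M)$-eigenvector in $\C(S)$ of weight $\mu$ is homogeneous, and we denote its degree by $\eta_w(\mu)$. This defines a linear form $\eta_w\colon\Lambda\to\Z$. Put
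\[
\deg_w=\eta_w+\height_M .
\]
Both summands are nonnegative on $T_wP\cap\Lambda$. If both vanish at $\mu$, then the eigenfunction of weight $\mu$ is an $M'$-invariant function on $M/H=M'/H'$, and so $\mu=0$. Hence
\begin{equation}\label{eq:positive}
\deg_w(\mu)\ge1\qquad\text{for all }0\ne\mu\in T_wP\cap\Lambda .
\end{equation}

\section{Finiteness Theorems}\label{sec:theorems}

Section~\ref{sec:polytopes} is purely polyhedral. In Section~\ref{sec:bounded} we apply it to moment polytopes, assuming that $\mult(X)$ is bounded. Section~\ref{sec:veryample} shows that this bound is automatic for very ample line bundles.

\subsection{Rational polytopes with $n$ lattice points on their edges}\label{sec:polytopes}

\begin{theorem}\label{thm:polytopes}
Fix positive integers $k,n$ and a finite family $\mathcal F$ of $r$-dimensional lattice cones. Up to equivalence, there are only finitely many $r$-polytopes $P\subset\R^r$ with the following properties.
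\begin{enumerate}
\item[(a)] $kP$ is a lattice polytope, the tangent cones of $P$ are equivalent to cones in $\mathcal F$, and $P$ has at most $n$ lattice points on its edges.
\item[(b)] There is a linear map $\pi\colon\Z^r\to\Z^s$, with $s\ge1$, each of whose coordinates varies by at most $n$ on $P$. Let $h$ be its first coordinate.
\item[(c)] For each vertex $w$ there is a linear form $\eta_w\colon\Z^r\to\Z$ such that every edge vector $e$ at $w$ satisfies $0\le\eta_w(e)\le n$, and $\eta_w(e)>0$ if $\pi(e)=0$.
\item[(d)] For each vertex $w\notin\Z^r$ there is a convex combination $\delta$ of the edge vectors at $w$ such that $h(\delta)\ge1$, and $\eta_{w'}(\delta)=0$ for every vertex $w'$ with $\pi(w')=\pi(w)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $r\ge1$. We bound the number of edges and their lengths. Theorem~\ref{thm:BHH} then leaves finitely many classes for $kP$, and each of them gives at most $k^r$ classes for $P$.

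Choose an integer $C$ that bounds the following three quantities for all cones in $\mathcal F$: the number of edge vectors, the index of the lattice spanned by two edge vectors in its saturation, and the value of the sum of all primitive inner facet normals on an edge vector.

\emph{Step 1: the number of vertices.} By (d), each vertex outside $\Z^r$ has a neighbor at which $h$ is larger, necessarily by at least $1/k$. So every vertex is joined to a lattice vertex by a path of at most $kn$ edges. Hence $P$ has at most $v=n(C+1)^{kn}$ vertices.

\emph{Step 2: an extremal edge.} Call an edge \emph{vertical} if $\pi$ is constant on it. By (b), all other edges have length at most $n$. Put $K=(vC+2n)C+1$. If $E$ is a vertex or a vertical edge, define
\[
\Phi(E)=\ell(E)+K\,h(E),
\]
where vertices have length zero. Choose $E$ so that $\Phi(E)$ is maximal. It suffices to prove $\ell(E)\le n$, since then every vertical edge has length at most $n+Kn$.

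Suppose that $\ell=\ell(E)>n$. Write $E=[w,w']$ with $w'=w+\ell e$. Then $w\notin\Z^r$ by (a). Let $\delta$ be the vector given by (d).

\emph{Step 3: the two-dimensional faces through $E$.} Let these be $F_1,\dots,F_q$. On $F_j$ choose coordinates $(x,y)$ with origin $w$, such that the lattice vectors parallel to $F_j$ form $\Z^2$, the vector $e$ is $(1,0)$, and $y$ ranges over an interval $[0,y_j]$. Let $g_j$ and $g_j'$ be the vectors with $y$-coordinate $1$ along the other edges of $F_j$ at $w$ and at $w'$. Each of them is an edge vector divided by a positive integer. Write
\[
g_j'=g_j+c_je .
\]

Let $\theta(y)$ be the length of the section of $F_j$ at level $y$. This function is piecewise linear, with $\theta(0)=\ell$ and initial slope $c_j$. Suppose that two consecutive edges of $F_j$ have primitive directions $(\alpha,\beta)$ and $(\alpha',\beta')$ with $\beta,\beta'\ge1$. Then $|\alpha/\beta-\alpha'/\beta'|\le C$. So each vertex changes the slope of $\theta$ by at most $C$, and
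\[
\theta(y_j)\ge\ell+(c_j-vC)\,y_j .
\]
The face of $F_j$ at level $y_j$ is a vertex or a vertical edge. It has length $\theta(y_j)$, and $h$ takes the value $h(E)+y_jh(g_j)$ on it. The maximality of $\Phi(E)$ now gives
\begin{equation}\label{eq:upper}
c_j+K\,h(g_j)\le vC\qquad(1\le j\le q).
\end{equation}

\emph{Step 4: averaging along $\delta$.} Modulo $\R e$, the vectors $g_j$ generate the cone $T_wP$. So there are $a_j\ge0$ and $b\in\R$ with
\[
\delta=\sum_j a_jg_j+be=\sum_j a_jg_j'+\Bigl(b-\sum_j a_jc_j\Bigr)e .
\]
Put $a=\sum_ja_j$. Let $\psi$ be the sum of the primitive inner normals of the facets that contain $E$. It vanishes on $e$. It takes a positive integer value on each $g_j$, because $g_j$ is a lattice vector modulo $\R e$. Thus $a\le\psi(\delta)\le C$.

By (c) we have $\eta_w(e)\ge1$ and $\eta_{w'}(e)\le-1$, while $\eta_w(g_j)$ and $\eta_{w'}(g_j')$ lie in $[0,n]$. By (d), both $\eta_w$ and $\eta_{w'}$ vanish on $\delta$. Applying them to the first and second expression for $\delta$, we get
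\[
b\ge-na\qquad\text{and}\qquad b-\sum_ja_jc_j\le na .
\]
Hence $\sum_ja_jc_j\ge-2na$. Together with \eqref{eq:upper} this yields
\[
K\le K\,h(\delta)=\sum_ja_jK\,h(g_j)\le(vC+2n)\,a\le K-1,
\]
a contradiction.
\end{proof}

\subsection{Spherical orbifolds of bounded multiplicity}\label{sec:bounded}

We keep the notation of Section~\ref{sec:slices}. For a fixed $G'$ there are only finitely many groups $M'$. The first lemma holds for arbitrary singularities.

\begin{lemma}\label{lem:denominators}
Fix a type, and let $w$ range over the vertices of the moment polytopes of all pairs of this type.
\begin{enumerate}
\item The groups $H'\subseteq M'$ fall into finitely many conjugacy classes. For each $H'$, only finitely many irreducible $H'$-modules occur in the tangent spaces $T_xX$.
\item There is an integer $k\ge1$, depending only on the type, such that $kw\in k\lambda_0+\Lambda$.
\item If $H=M$, then $w$ is a lattice point.
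\end{enumerate}
\end{lemma}

\begin{proof}
Embed $X$ in $\P(W)$ with $W=R_d^*$, and let $\xi\in W$ represent $x$. The $T'$-weights of $W$ lie in a bounded set that depends only on the type. So the irreducible $M'$-modules in $W$ belong to a fixed finite list. Let $W_0$ be their direct sum, each taken with multiplicity equal to its dimension. The submodule of $W$ generated by $\xi$ is cyclic, so it embeds in $W_0$.

The orbit $M'\xi$ is closed. Indeed, $s$ is an $M'$-invariant homogeneous function on the cone over $X$. Its level set through $\xi$ is finite over $X_s$, and $M'x$ is closed in $X_s$ by \eqref{eq:luna}.

Fix homogeneous generators of $\C[W_0]^{M'}$ of positive degree. One of them, say $f$, does not vanish at $\xi$. Then $H'$ is the stabilizer of the point $[\xi]$, whose orbit is closed in the affine variety $\{f\ne0\}\subset\P(W_0)$. The closed orbits of an affine variety have finitely many stabilizers up to conjugacy \cite{Lun73}. Moreover $T_xX\subseteq\Hom(\C\xi,W/\C\xi)$, so every irreducible $H'$-module in $T_xX$ occurs in $W_0^*\otimes W_0$. This proves (1).

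The group $H'$ acts trivially on the fibre $\L_x^j$ whenever $d\cdot\deg f$ divides $j$. If $H=M$, then $H'=M'$ has no nontrivial characters, and the same holds for $j=1$. For (2) and (3) it remains to show that $jw\in j\lambda_0+\Lambda$ whenever $H'$ acts trivially on $\L^j_x$.

In this case $\L^j$ has a nonzero $M'$-invariant section over $M'x$. It is unique up to a scalar, and hence is an $M$-eigenvector. As $S$ is affine, it extends to an $M$-eigensection $\tau$ over $S$. The zero set of $\tau$ is $M$-stable and misses the closed orbit, so it is empty. Extend $\tau$ to a $Q_u$-invariant section over $X_s$. This is a $B$-eigensection, so its weight lies in $j\lambda_0+\Lambda$. The eigenfunction $\tau^m/s^j$ is invertible on $X_s$, hence constant. So the weight of $\tau$ is $jw$.
\end{proof}

\begin{proposition}\label{prop:local}
Fix a type and an integer $\gamma$. There are a finite family $\mathcal F$ of lattice cones and an integer $\kappa$ with the following property. If $(X,\L)$ has this type, $X$ has at most quotient singularities, $\mult(X)\le\gamma$, and $w$ is a vertex of $P$, then:
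\begin{enumerate}
\item $T_wP$ is equivalent to a cone in $\mathcal F$.
\item Every edge vector $e$ at $w$ satisfies $0\le\eta_w(e)\le\kappa$, and $\eta_w(e)>0$ if $\pi(e)=0$.
\item If $w$ is not a lattice point, there is a convex combination $\delta$ of the edge vectors at $w$ such that $\height(\delta)\ge1$, and $\eta_{w'}(\delta)=0$ for every vertex $w'$ with $\pi(w')=\pi(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first show that $S=M'\times^{H'}(N/\Gamma)$ is one of finitely many $M'\times\C^*$-varieties. By Lemma~\ref{lem:denominators} we may fix $H'\subseteq M'$. Since $\dim N\le d$ and $|\Gamma|\le\gamma$, we may also fix $\Gamma\subset\GL(N)$. It remains to consider the homomorphism $H'\to A$ from Lemma~\ref{lem:cone}.

The reductive group $A$ acts faithfully on the tangent space $V=T_xY$. By Lemma~\ref{lem:denominators}, the composition $H'\to\GL(V)$ lies in one of finitely many conjugacy classes. Choose elements $h_1,\dots,h_p$ that generate a Zariski dense subgroup of $H'$. By a theorem of Richardson \cite{Ric67} (see \cite{Slo97} for tuples), an orbit of $\GL(V)$ under simultaneous conjugation meets $A^p$ in finitely many $A$-orbits. So the homomorphisms $H'\to A$ fall into finitely many conjugacy classes. This proves the claim.

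Consequently there are finitely many possibilities for the algebra $\C[S]^{U\cap M}$ together with its grading by $\deg_w$. This grading is positive by \eqref{eq:positive}. So the number and the degrees of minimal generators and of minimal relations are bounded. By \eqref{eq:slice}, the Hilbert basis of $T_wP$ gives minimal generators, and the relations can be taken to be differences of monomials. There are thus finitely many possibilities for the monoid $T_wP\cap\Lambda$, which proves (1).

The same bound on the degrees of generators gives $0\le\eta_w(e)\le\deg_w(e)\le\kappa$. If $\pi(e)=0$, then $\eta_w(e)=\deg_w(e)\ge1$. This proves (2).

Now let $w$ be a vertex that is not a lattice point. Then $H\ne M$ by Lemma~\ref{lem:denominators}. So $\C[M/H]\subseteq\C[S]$ contains an irreducible $M$-module $V_\mu$ with highest weight $\mu\ne0$. Consider the bilinear form on $\C[M/H]$ that sends $(f,g)$ to the invariant component of $fg$. Its radical is a proper $M$-stable ideal, so it is zero. Hence $\C[M/H]$ also contains the dual module $V_{\mu^*}$, and
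\begin{equation}\label{eq:one}
1\in V_\mu\cdot V_{\mu^*},
\end{equation}
where the right side denotes the linear span of the products. Put $\delta_0=\mu+\mu^*$. This is a nonzero element of $T_wP\cap\Lambda$.

Let $w'$ be a vertex with $\pi(w')=\pi(w)$. It has the same groups $Q$ and $M$ as $w$. By \eqref{eq:slice}, the slices at $w$ and $w'$ have the same function field, with the same action of $M$. The $\C^*$-action on the slice at $w'$ therefore acts on $\C(S)$ by field automorphisms that commute with $M$. It has weight $\eta_{w'}(\mu)$ on $V_\mu$ and weight $\eta_{w'}(\mu^*)$ on $V_{\mu^*}$. It fixes the constants, so \eqref{eq:one} gives $\eta_{w'}(\delta_0)=0$.

The weight $\delta_0$ is trivial on the center of $M$, so it lies in the span of the simple roots of $M$. On this span $\height$ and $\height_M$ agree. Since $\eta_w(\delta_0)=0$, we get $\height(\delta_0)=\deg_w(\delta_0)$. Write $\delta_0=\sum t_ie_i$ with edge vectors $e_i$ and $t_i\ge0$. Then $0<\sum t_i\le\height(\delta_0)$ by \eqref{eq:positive}. So $\delta=\delta_0/\sum t_i$ satisfies (3).
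\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:edges} and~\ref{thm:smooth}]
In the situation of Theorem~\ref{thm:edges}, consider $P$ with the linear map $(\height,\pi)$. By Lemma~\ref{lem:denominators} and Proposition~\ref{prop:local}, the hypotheses of Theorem~\ref{thm:polytopes} hold after enlarging $n$ by an amount that depends only on $d,\gamma,G'$ and $\Omega$. So $P$ is one of finitely many polytopes, and $dP$ has a bounded number of lattice points. Each of them contributes to $R_d$ an irreducible $G'$-module with highest weight in $d\Omega$. Thus $h^0(X,\L^d)$ is bounded, and Lemma~\ref{lem:sections} proves Theorem~\ref{thm:edges}.

If $h^0(X,\L)\le n$, then $P$ has at most $n$ lattice points. So Theorem~\ref{thm:smooth} follows from Lemma~\ref{lem:types} and Theorem~\ref{thm:edges} with $\gamma=1$.
\end{proof}

\subsection{Very ample line bundles with $n$ sections}\label{sec:veryample}

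The second step of the next proof adapts the Hilbert basis count in \cite[\S3.2]{BHH}.

\begin{lemma}\label{lem:mult}
Let $X$ be a spherical variety with at most quotient singularities, and let $\L$ be very ample with $h^0(X,\L)\le n$. Then $\mult(X)$ is bounded in terms of $n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:types} we may fix the type. The local groups at points near $p$ are subgroups of $\Gamma_p$, and every $G$-orbit has a closed orbit in its closure. So it suffices to bound the order of the singularity along a closed orbit $O$.

\emph{Step 1: the vertex of $O$.} The orbit $O$ is a flag variety. Let $w$ be the highest weight of the irreducible module $H^0(O,\L)$. Since $R_1$ surjects onto this module, $w$ is a lattice point of $P$. Let $s\in R_1$ be a highest weight vector of weight $w$. Up to scalars, the powers of $s$ are the only homogeneous $B$-eigenvectors in $R$ that do not vanish on $O$. If $w$ were not a vertex, some power of $s$ would be a product of two other such eigenvectors. So $w$ is a vertex.

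The set $O\cap X_s$ is the open cell of $O$, which is a single $Q_u$-orbit. So the slice $S$ at $w$ meets $O$ in one point $x$, and $M$ fixes this point. By Lemma~\ref{lem:cone}, $S=N/\Gamma$ with $\Gamma=\Gamma_x$.

Let $\tilde M\subseteq\GL(N)$ be the identity component of the preimage of the image of $M$ in $A$. It centralizes $\Gamma$, and its Borel subgroups have a dense orbit in $N$. By unique factorization, the highest weight vectors in $\C[N]$ are, up to scalars, the monomials in irreducible polynomials $f_1,\dots,f_r$. These include the highest weight vectors of $N^*$. Hence $\Gamma$ acts faithfully by scaling the $f_i$. The monoid $T_wP\cap\Lambda$ consists of the $\Gamma$-invariant monomials. In exponent coordinates, $T_wP$ is thus the orthant $\R^r_{\ge0}$, and $\Lambda$ has index $|\Gamma|$ in $\Z^r$.

\emph{Step 2: the tangent cone.} As $\L$ is very ample, the $M'$-algebra $\C[S]$ is a quotient of $\Sym R_1$. So $\C[T_wP\cap\Lambda]$ is a quotient of $(\Sym R_1)^{U\cap M}$. There are finitely many possibilities for the latter algebra, and each is finitely generated. Therefore the size of the Hilbert basis of $T_wP$ is bounded, and so are the values of $\height_M$ on it.

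Let $\phi$ be the linear form that equals $1$ on the edge vectors at $w$. By Lemma~\ref{lem:denominators}, all edges of $P$ have length at least $1/k$. So $w+u\in P$ whenever $u\in T_wP$ and $\phi(u)\le1/k$. Since $P$ has at most $n$ lattice points, every nonzero $u\in T_wP\cap\Lambda$ satisfies $\phi(u)>1/(kn)$. Each lattice point in the half-open parallelepiped spanned by the edge vectors is then a sum of at most $rkn$ Hilbert basis elements. This bounds the number of these points, and so $T_wP$ is one of finitely many lattice cones.

\emph{Step 3: the local group.} Let $b_i\Z$ be the image of $\Lambda\subseteq\Z^r$ under the $i$-th coordinate. Then
\[
|\Gamma|=b_1\cdots b_r\cdot[\,b_1\Z\times\dots\times b_r\Z:\Lambda\,].
\]
The last factor is the index of the lattice spanned by the primitive facet normals of $T_wP$ in the dual of $\Lambda$. It is bounded by Step~2. The number $b_i$ is the order of the subgroup $\Gamma_i\subseteq\Gamma$ that fixes all $f_j$ with $j\ne i$.

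Suppose first that $f_i$ is not invariant under $[\tilde M,\tilde M]$. The $i$-th edge vector $e_i$ corresponds to a power of $f_i^{b_i}$. So $b_i\le\height_M(e_i)$, which is bounded by Step~2. Suppose next that $f_i$ is invariant. Then $\Gamma_i$ acts trivially on every irreducible summand of $N^*$, except possibly the line $\C f_i$. Since $\Gamma$ has no pseudo-reflections, $b_i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Here $h^0(X,\L)=n+1$. Lemmas~\ref{lem:types} and~\ref{lem:mult} bound the type and the multiplicity, and $P$ has at most $n+1$ lattice points. By Theorem~\ref{thm:edges} there are finitely many pairs $(X,\L)$. Each pair determines the embedding up to projective equivalence.
\end{proof}

\section{Infinite families}\label{sec:examples}

\subsection{The Construction}

Let $Y$ be a smooth projective variety of dimension $d$ with a very ample divisor $H$. Let $D$ be a divisor such that all cohomology groups of $\OO_Y(H-D)$ vanish, and let $p_0,p_1$ be linearly independent sections of $\OO_Y(D)$. For $m\ge2$ put
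\[
X_m=\{s^mp_0+t^mp_1=0\}\subset Y\times\P^1,
\]
where $s,t$ are coordinates on $\P^1$. Let $F$ be the class of a fibre over $\P^1$. By the K\"unneth formula, the class $H+F-X_m=(H-D)+(1-m)F$ has no cohomology. So $H+F$ embeds $X_m$ by a complete linear series in a projective space of dimension $2h^0(Y,H)-1$. The degree of this embedding is $mH^d+d\,D\cdot H^{d-1}$, which is unbounded.

With $Y=\P^3$, $p_0=x_0x_1$ and $p_1=x_2x_3$, the normalizations of the $X_m$ are the toric threefolds derived from Bruns's example in \cite[\S3.2]{BHH}.

\subsection{Three Examples}

These examples prove Theorem~\ref{thm:sharp}.

\begin{example}[Locally factorial spherical varieties]
Let $Y=\P(\C^4\oplus\C^4)$ with coordinates $(x,y)$ and hyperplane class $H$. Let $q$ be a nondegenerate quadratic form on $\C^4$, and take $p_0=q(x)$ and $p_1=q(y)$. Then $X_m\subset\P^{15}$ has dimension $7$ and degree $m+14$.

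Its singular locus consists of the two threefolds $\{t=0,\ x=0\}$ and $\{s=0,\ y=0\}$. A local complete intersection that is regular in codimension three is locally factorial \cite[XI, Corollaire~3.14]{SGA2}. So $X_m$ is locally factorial, and it is irreducible because it is connected.

Let $\C^*$ act by $y\mapsto c^my$ and $s\mapsto c^2s$. Then $G=\SO_4\times\SO_4\times\C^*$ acts on $X_m$. The projection to the spherical $G$-variety $Y$ is equivariant and generically finite, so $X_m$ is spherical.

On $X_m$ we have $q(x)=t^m\varepsilon$ and $q(y)=-s^m\varepsilon$ for a section $\varepsilon$ of class $2H-mF$. The $B$-eigensections are the monomials in $s,t,\varepsilon$ and the two highest weight coordinates $x_1,y_1$. Recording the exponents of $x_1$, $\varepsilon$ and $s$ identifies the moment polytope with the prism $P_m$ of Example~\ref{ex:prism}.
\end{example}

\begin{example}[Smooth log Fano threefolds]
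Let $Y=\P^3$ with hyperplane class $H$, and let $p_0,p_1$ define smooth quadrics that meet transversally. Then $X_m\subset\P^7$ has degree $m+6$. A singular point would satisfy
\[
s^m\,dp_0+t^m\,dp_1=0,\qquad s^{m-1}p_0=t^{m-1}p_1=0 .
\]
For $st=0$ this contradicts the smoothness of the quadrics, and for $st\ne0$ it contradicts transversality. So $X_m$ is smooth.

The surface $E=\{p_0=p_1=0\}\times\P^1$ is a smooth divisor on $X_m$ of class $2H-mF$. By adjunction, $-K_{X_m}=E+2F$. The pair $(X_m,(1-\frac1m)E)$ is Kawamata log terminal, and
\[
-K_{X_m}-\bigl(1-\tfrac1m\bigr)E=\tfrac2mH+F
\]
is ample. So $X_m$ is log Fano.
\end{example}

\begin{example}[Smooth orbit closures]
Let $Y\subset\P^{14}$ be the rational normal scroll of the bundle $\OO(1)^{\oplus6}\oplus\OO(2)$ on $\P^1$, with hyperplane class $H$ and ruling class $J$. Its Cox coordinates are $x_0,x_1$ of class $J$, then $y_0,y_1,y_2,z_0,z_1,z_2$ of class $H-J$, and $u$ of class $H-2J$. Take $D=H+J$ and
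\[
p_0=y_0x_0^2+y_1x_0x_1+y_2x_1^2,\qquad p_1=z_0x_0^2+z_1x_0x_1+z_2x_1^2 .
\]
The class $H-D=-J$ has no cohomology. The variety $X_m\subset\P^{29}$ is a $\P^5$-bundle over $\P^1\times\P^1$, so it is smooth. Its degree is $8m+63$.

Adding multiples of $u\cdot(x_1,-x_0,0)$ and $u\cdot(0,x_1,-x_0)$ to $y$ and to $z$ defines an action of the additive group $\C^4$ that fixes $p_0$ and $p_1$. This group is normalized by the torus $(\C^*)^3$, where $(a,b,c)$ acts on $X_m$ by
\[
x_1\mapsto ax_1,\quad y_i\mapsto a^{-i}y_i,\quad z_i\mapsto a^{-i}c^mz_i,\quad u\mapsto bu,\quad s\mapsto cs .
\]
On the open set $\{ux_0x_1stp_0\ne0\}$ we may put $u=x_0=t=1$. Then $(x_1,p_0,s)\in(\C^*)^3$ and $(y_1,y_2,z_1,z_2)\in\C^4$ are coordinates. The torus is transitive on the first three, and $\C^4$ is transitive on the last four. So the solvable group $(\C^*)^3\ltimes\C^4$ has a dense orbit.
\end{example}

\subsection{Comments}

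The proofs give no explicit bound for the number or the degrees of the varieties in Theorem~\ref{thm:main}. To obtain one, the finiteness statements about stabilizers and slices in Section~\ref{sec:bounded} would have to be made quantitative. Characteristic zero is used in Luna's theorem and wherever we decompose a module.

\subsection{Conjectures on smooth spherical varieties}

Oda's question \cite{Oda} remains open in general. It has a positive answer in dimension three; see Curtis and Liu \cite{CL26}, who also describe an earlier proof. It has a positive answer for combinatorial products of simplices as well \cite{CLL26}. The same question can be asked for smooth spherical varieties. There it is known for complete symmetric varieties by Chiriv\`\i\ and Maffei \cite{CM04}; see \cite{BGM16} for further cases.

A positive answer for all smooth spherical varieties would imply Theorem~\ref{thm:smooth}. Indeed, if $R$ is generated by $n$ elements of degree one, then $h^0(X,\L^d)\le\binom{n+d-1}{d}$, and Lemmas~\ref{lem:types} and~\ref{lem:sections} apply. Theorem~\ref{thm:main} cannot be obtained in this way, because there are very ample lattice simplices that are not normal \cite[Example~2.3]{CHHH14}.

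Theorem~\ref{thm:smooth} shows that for each $n$ the spherical version of Oda's question concerns only finitely many varieties. In particular, a counterexample cannot belong to an infinite family of smooth spherical varieties with a fixed number of sections, like the families constructed above.

\end{document}
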